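\documentclass[reprint,amsmath,amssymb,aps]{revtex4-2}

\begin{document}

\title{Predicting human mobility under inequalities for arbitrary benefit distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
People move because places differ. The radiation model of mobility has recently been extended to such differences, by scaling down the benefits offered by disadvantaged locations. This extension has been solved only for uniformly distributed benefits, its predictions depend on that choice, and its penalties are set by hand. Here, we determine how the fluxes depend on the benefit distribution. We prove that they have a nontrivial limit for large populations if and only if the logarithm of the benefit lies in an extreme-value domain of attraction. The whole distribution then reduces to one index, which three fluxes can reveal. Pareto, lognormal, and exponential benefits all lead to the same closed form. For Pareto benefits, it misplaces at most a fraction $2/N$ of the travelers when every location has at least $N$ residents, whatever the penalties and the number of locations. Finally, for a given benefit distribution, we prove that the fluxes from any three origins determine all the penalties up to a common factor, while two origins may not suffice. These results turn the inputs of the model into quantities that fluxes identify.
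\end{abstract}

\maketitle

Quantitative laws of migration date back to the nineteenth century \cite{ravenstein}. Gravity models let the flux between two locations grow with their populations and decay with their distance \cite{zipf}. Intervening-opportunity models replace distance with the number of alternatives met along the way \cite{stouffer}. The \textit{radiation model} of Simini \textit{et al.} \cite{simini} derives a law of the second kind from an individual decision. Each location offers the best of as many random benefits as it has residents, and a traveler stops at the closest location that improves on home. The probability of going from $i$ to $j$ is
\begin{equation}\label{eq:rad}
p^{\mathrm R}_{ij}=\frac{n_in_j}{(n_i+s_{ij})(n_i+n_j+s_{ij})},
\end{equation}
where $n_i$ and $n_j$ are the two populations and $s_{ij}$ is the intervening one. The benefit distribution drops out because it is the same everywhere.

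Boldini \textit{et al.} \cite{boldini} introduced inequalities by dividing the benefits at location $k$ by a penalty $\delta_k$. They solved the model for uniform benefits and reported better predictions of migrations in South Sudan and of commuting in the United States. However, the benefit distribution no longer drops out. They regard this as the main limitation of the model, and leave alternatives such as the Pareto distribution to numerical computation. The choice matters. Consider a city of $10^4$ residents next to a penalized city of $10^6$. With uniform benefits, the smaller city offers the better opportunity half of the time when $\delta\approx1.00007$. With Pareto benefits of exponent two, this requires $\delta\approx10$. Is this only a change of units, or do the two distributions predict different patterns? And could the fluxes themselves tell us which distribution and penalties to use?

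Other extensions of the radiation model change the decision rule \cite{continuum,yang,liu}, or insert measures of attractiveness directly in Eq.~\eqref{eq:rad} \cite{alis}. Closer to our questions is work on records and discrete choice. Distributions that are powers of one another are known to give simple ratios for the probability of being the largest \cite{nevzorov,mattsson,yellott}, and Leonardi \cite{leonardi} obtained the logit model as a limit through extreme value theory. That theory has also been applied to records with changing scales \cite{krug}, to competing Gaussian samples \cite{zhang}, and to corrections of the logit in machine learning \cite{erol}. In demand estimation, latent qualities are recovered from market shares \cite{hotz,berry}, but such inversions use the share of every option. The model at hand describes only the people who move.

Here, we classify the large-population behavior of the model over all continuous benefit distributions. We find a one-parameter family of laws, of which the solution of Ref.~\cite{boldini} is one member. For a fixed number of locations, the existence of these limits follows readily from classical extreme value theory. Our contribution is to prove that convergence is uniform in the number of locations and that no other limit is possible, to bound the error of the resulting closed form at finite populations, and to solve the inverse problem without knowing how many people stay.

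\section*{Results}

\subsection{Mathematical model}

We consider $L\ge2$ locations with populations $n_k$ and penalties $\delta_k>0$, which may all differ. Benefits are positive, with a continuous cumulative distribution $F$. Following Ref.~\cite{boldini}, the opportunities $Z_k$ are independent, with
\begin{equation}
\Pr(Z_k\le z)=F(\delta_kz)^{n_k}.
\end{equation}
A traveler from $i$ has threshold $Z_i$. Let $S_{ij}$ be the set of locations, other than $i$, that are closer to $i$ than $j$ is, with ties broken in a fixed order. The probability of rejecting all the locations in a set $S$ is
\begin{equation}
Q_i(S)=\Pr(Z_k<Z_i\ \text{for all }k\in S),
\end{equation}
and the probability of stopping at $j$ is
\begin{equation}\label{eq:P}
P_{ij}=Q_i(S_{ij})-Q_i(S_{ij}\cup\{j\}).
\end{equation}
With probability $P_{ii}=1-\sum_{j\ne i}P_{ij}$, no destination is acceptable. If $T_i$ people leave $i$, the expected fluxes are
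\begin{equation}\label{eq:p}
T_{ij}=T_ip_{ij},\qquad p_{ij}=\frac{P_{ij}}{1-P_{ii}}.
\end{equation}
Only ratios of penalties matter. All the results below are proved in Materials and Methods.

\subsection{Universal fluxes for large populations}

Penalties shift the logarithm of the benefit, so it is this logarithm that we classify. Let $h_\gamma(x)=(1+\gamma x)^{-1/\gamma}$ and $h_0(x)=e^{-x}$. Throughout, a power $y^{-1/\gamma}$ with $y\le0$ stands for $0$ if $\gamma<0$ and for $\infty$ if $\gamma>0$. The log-benefit lies in the \textit{domain of attraction} of index $\gamma$ if there are $a_N>0$ and $b_N$ such that, for all $x$,
\begin{equation}\label{eq:DA}
\lim_{N\to\infty}F\!\left(e^{b_N+a_Nx}\right)^N=e^{-h_\gamma(x)}.
\end{equation}
We measure populations and penalties in the units
\begin{equation}
\nu_k=n_k/N,\qquad \tau_k=(\log\delta_k)/a_N,
\end{equation}
and define the universal law of index $\gamma$ by
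\begin{subequations}\label{eq:univ}
\begin{align}
Q^\gamma_i(S)&=\nu_i\int_0^\infty e^{-\nu_iu-\sum_{k\in S}\nu_k\phi_\gamma(u,\tau_k-\tau_i)}\,\mathrm du,\\
\phi_\gamma(u,\tau)&=(u^{-\gamma}+\gamma\tau)^{-1/\gamma},
\end{align}
\end{subequations}
with $\phi_0(u,\tau)=ue^{-\tau}$. The probabilities $P^\gamma_{ij}$ and $p^\gamma_{ij}$ follow from Eqs.~\eqref{eq:P} and \eqref{eq:p}.

\medskip\noindent\textbf{Result 1.} \textit{(a) Assume Eq.~\eqref{eq:DA} and fix $K\ge1$. Consider all systems, with any number and arrangement of locations, in which $\nu_k\ge1/K$ and $|\tau_k|\le K$ for every $k$, and all origins with $\nu_i\le K$. As $N\to\infty$, both $Q_i(S)-Q_i^\gamma(S)$ and $p_{ij}-p^\gamma_{ij}$ tend to zero, uniformly over these systems and over $i$, $j$, and $S$.}

\textit{(b) Conversely, let $a_N>0$ be any sequence. Take two cities with $n_1=N$, $n_2=\ell N$, and $\delta_2/\delta_1=e^{a_N\tau}$. Suppose that $P_{12}$ has a limit $\pi_\ell(\tau)$ for every integer $\ell\ge1$ and real $\tau$, that $\pi_1(\tau)\to0$ as $\tau\to\infty$, and that $\pi_1(\tau)>0$ for some $\tau>0$. Then the log-benefit lies in a domain of attraction.}\medskip

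The two conditions on $\pi_1$ say that very large penalties stop the inflow, but not every penalty does. The laws in Eq.~\eqref{eq:univ} satisfy both, so Eq.~\eqref{eq:DA} is necessary and sufficient for a nontrivial limit. Part (b) applies to normalized fluxes as well. Indeed, adding a farther city with penalty $\delta_1$ and population $rN$ gives $0\le p_{12}-P_{12}\le1/(r+1)$, so convergence of $p_{12}$ for all $r$ implies that of $P_{12}$.

If the benefit itself has extreme value index $\xi$, then
\begin{equation}\label{eq:xi}
\gamma=\min\{\xi,0\}.
\end{equation}
Thus, every unbounded benefit distribution in a domain of attraction obeys the same law, $\gamma=0$, whether its tail is heavy or light. Within this group, the tail only sets the scale $a_N$ of the penalties that matter (Table~\ref{tab}). Positive values of $\gamma$ require the log-benefit itself to have a power-law tail.

\begin{table}[b]
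\caption{Index $\gamma$ and scale $a_N$ of $\log\delta$ for some benefit distributions. In the second row, $z^*$ is the largest benefit.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lcc}
Distribution & $\gamma$ & $a_N$\\ \hline
Uniform & $-1$ & $1/N$\\
$1-F\sim c(1-z/z^*)^\beta$ & $-1/\beta$ & $(cN)^{-1/\beta}/\beta$\\
Exponential & $0$ & $1/\log N$\\
Lognormal, parameter $\sigma$ & $0$ & $\sigma/\sqrt{2\log N}$\\
Pareto, exponent $\alpha$ & $0$ & $1/\alpha$
\end{tabular}
\end{ruledtabular}
\end{table}

Uniform benefits on $[0,1]$ satisfy Eq.~\eqref{eq:DA} exactly at every $N$, with $\gamma=-1$ and $a_N=-b_N=1/N$. Hence, the model solved in Ref.~\cite{boldini} is the member $\gamma=-1$ of the family. By Result 1, its closed forms extend asymptotically to all bounded distributions with $\beta=1$ in Table~\ref{tab}, once $\delta$ is replaced by $\delta^c$.

The index changes the pattern of long trips. Let $\gamma<0$, and suppose that the locations of $S$ with $\tau_k\le\tau_i-\Delta$, $\Delta>0$, have total rescaled population $\nu$. For each of them, $\phi_\gamma\ge(|\gamma|\Delta)^{1/|\gamma|}$, so that
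\begin{equation}\label{eq:screen}
Q_i^\gamma(S)\le\exp\left[-\nu(|\gamma|\Delta)^{1/|\gamma|}\right].
\end{equation}
Better locations therefore screen the ones behind them exponentially. For $\gamma=0$, the decay is instead algebraic, as we show next.

\subsection{Closed-form results for unbounded benefits}

For $\gamma=0$, Eq.~\eqref{eq:univ} gives $Q^0_i(S)=w_i/(w_i+\sum_{k\in S}w_k)$, with \textit{effective populations} $w_k=n_ke^{-\tau_k}$. The fluxes become
\begin{equation}\label{eq:closed}
\hat p_{ij}=\frac{W}{W-w_i}\,\frac{w_iw_j}{(w_i+\tilde s_{ij})(w_i+w_j+\tilde s_{ij})},
\end{equation}
where $\tilde s_{ij}=\sum_{k\in S_{ij}}w_k$ and $W=\sum_kw_k$. This is the form of the weighted radiation models \cite{alis}. Once distances are sorted, the whole matrix costs $O(L^2)$ operations for any number of distinct penalties, with no linearization.

We measure the accuracy of Eq.~\eqref{eq:closed} at finite populations by the fraction of travelers from $i$ that it misplaces,
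\begin{equation}
\mathrm{err}_i=\frac12\sum_{j\ne i}|p_{ij}-\hat p_{ij}|.
\end{equation}
For a general distribution, we describe the tail by the function $V$ that solves $F(e^{V(x)})=\exp(-e^{-x})$.

\medskip\noindent\textbf{Result 2.} \textit{(a) Let $F(z)=1-z^{-\alpha}$ for $z\ge1$, with $\alpha>0$, and set $w_k=n_k\delta_k^{-\alpha}$. If all populations are at least $N\ge4$, then}
\begin{equation}\label{eq:pareto}
\mathrm{err}_i\le2/N
\end{equation}
\textit{for every origin, every $L$, and all penalties.}

\textit{(b) Let $V$ be twice continuously differentiable on $[\log M,\infty)$, with $V'>0$ and $|V''/V'|\le\varepsilon$ there. Given an origin $i$, define $z_i$ by $F(\delta_iz_i)^{n_i}=1/e$, and set}
\begin{equation}\label{eq:w}
w_k=n_k\frac{\log F(\delta_kz_i)}{\log F(\delta_iz_i)},\qquad
\lambda=\max_k\left|\log\frac{w_k}{n_k}\right|.
\end{equation}
\textit{If $n_i\ge Me^{1+\lambda}$, then, for every $L$,}
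\begin{equation}\label{eq:general}
\mathrm{err}_i\le\frac{1.02\left(e^{(1+\lambda)\varepsilon}-1\right)+\exp\left(-\dfrac{n_i}{Me^{1+\lambda}}\right)}{1-w_i/W}.
\end{equation}\medskip

Part (a) settles the Pareto case raised in Ref.~\cite{boldini}. With at least $10^4$ residents per location, the closed form misplaces no more than two travelers in ten thousand. For exponential, Weibull, and lognormal benefits, $|V''/V'|=O(1/x)$. Choosing $M=\sqrt{n_i}$ in part (b) then gives $\mathrm{err}_i=O(1/\log n_i)$, as long as $\lambda$ is bounded and $w_i/W$ stays away from one.

\subsection{Inference of inequalities from fluxes}

We now take populations and distances as known, and ask what the fluxes reveal. We first fix $F$ and assume that its support is an interval that starts at zero or extends to infinity. This covers the uniform, exponential, lognormal, and Pareto distributions, and the universal laws.

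A \textit{survey} at origin $i$ reports the fluxes $T_{ij}$, up to a common factor, to a set $B_i$ made of its nearest destinations. Neither $T_i$ nor $P_{ii}$ is needed. Two surveyed origins $i$ and $j$ are \textit{linked} if $j\in B_i$ and $i\in B_j$.

\medskip\noindent\textbf{Result 3.} \textit{If the graph of links is connected and contains a cycle of odd length, the surveys determine the penalties of all surveyed origins and destinations, up to a common factor. In particular, the complete fluxes from any three origins determine all $L$ penalties up to a common factor, and hence every $p_{ij}$. The complete fluxes from two origins do not suffice in general.}\medskip

This result is exact at all population sizes. It is also constructive, as the three-origin problem reduces to nested searches for roots of monotone functions of one variable.

It remains to identify the index. One might suspect that a change in $\gamma$ could be offset by retuning the penalties. It cannot, even in a system of four locations.

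\medskip\noindent\textbf{Result 4.} \textit{Let fluxes follow Eq.~\eqref{eq:univ}, with unknown $\gamma$. Let $1$, $2$, and $3$ be the nearest destinations of $i$, in this order. Suppose that $1$ and $3$ are known to have the same penalty as $i$, and that $2$ has a different one. Then the ratios $T_{i2}/T_{i1}$ and $T_{i3}/T_{i1}$ determine both $\gamma$ and $\tau_2-\tau_i$.}\medskip

In a system that contains this configuration and obeys a universal law, Results 3 and 4 together identify all the parameters of the fluxes.

\section*{Discussion}

The appeal of the radiation model lies in its independence from the benefit distribution, which is hard to observe. Inequalities destroy this independence, but we have shown that most of it returns for large populations. Apart from the unit in which penalties are measured, a single number survives, and by Result 4 that number cannot be eliminated.

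The classification separates two views of a disadvantaged location. For $\gamma=0$, such a location behaves like a smaller one, which gives a behavioral basis to weighted radiation models. For $\gamma<0$, it has a lower ceiling on its opportunities, so its residents rarely travel past a better location. The gains reported in Ref.~\cite{boldini} came largely from reducing overestimated fluxes, including long-range ones. Equation~\eqref{eq:screen} suggests that the boundedness of the uniform distribution contributed to these gains. Fitting $\gamma$ would test this interpretation.

Our study has several limitations. We have analyzed no data, and do not claim that any value of $\gamma$ predicts real fluxes better than $\gamma=-1$. Result 1 carries no rate of convergence. The logarithmic rate of Result 2(b) is slow, so Eq.~\eqref{eq:closed} is a much coarser approximation for lognormal or exponential benefits than for Pareto ones. Results 3 and 4 concern expected fluxes, and we have not quantified the effect of sampling noise or of empty counts. Finally, we have retained independent opportunities and the choice of the closest acceptable destination.

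A natural application is displacement by conflicts and floods, where fluxes are often recorded at only a few sites. Result 3 shows how such surveys can be designed. Three neighboring origins that each record trips to the other two, and to all closer destinations, fix in principle the penalties of the whole area they cover. These penalties could then be compared with indicators of hazard, instead of being assigned from them.

\section*{Materials and Methods}

\subsection*{Facts from extreme value theory}

We use three classical facts \cite{dehaan}. First, any nondegenerate limit in law of affinely normalized maxima of independent, identically distributed variables is of the form $e^{-h_\gamma}$, up to an affine change of variable (Theorem 1.1.3 there). Second, a distribution whose quantile of order $1-1/t$ is $\mathcal U(t)$ has index $\xi$ if and only if, for some $a(t)>0$ and all $x>0$,
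\[
\frac{\mathcal U(tx)-\mathcal U(t)}{a(t)}\to\frac{x^\xi-1}{\xi},
\]
the limit being $\log x$ for $\xi=0$. In that case $a(N)$ and $\mathcal U(N)$ normalize the maxima (Theorem 1.1.6). Third, for positive variables, $a(t)/\mathcal U(t)\to\max\{\xi,0\}$. Moreover, for any distribution with $\xi<0$, the upper endpoint is finite and, once normalized, tends to $-1/\xi$ (Lemma 1.2.9).

For benefits with $\xi>0$, these facts give $\log\mathcal U(tx)-\log\mathcal U(t)\to\xi\log x$. For $\xi\le0$, the same difference, divided by $a(t)/\mathcal U(t)$, tends to $(x^\xi-1)/\xi$. This proves Eq.~\eqref{eq:xi}. Table~\ref{tab} follows by applying the second fact to $\log\mathcal U$.

\subsection*{Proof of Result 1(a)}

Let $h^N(x)=-N\log F(e^{b_N+a_Nx})$. This function is nonincreasing and converges pointwise to $h_\gamma$. The variable $(\log Z_k-b_N)/a_N$ has distribution function $\exp[-\nu_kh^N(x+\tau_k)]$. Define
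\begin{align*}
A^N(x)&=\exp\Big[-\sum_{k\in S}\nu_kh^N(x+\tau_k)\Big],\\
\Theta^N(x)&=\exp[-\nu_ih^N(x+\tau_i)],
\end{align*}
and define $A$ and $\Theta$ likewise from $h_\gamma$. Then $Q_i(S)=\int A^N\mathrm d\Theta^N$. The substitution $u=h_\gamma(x+\tau_i)$ gives $Q_i^\gamma(S)=\int A\,\mathrm d\Theta$.

Fix $\eta>0$ and $R>0$. For $N$ large and all $|x|\le R+K$,
\begin{equation}\label{eq:sandwich}
\min\{h_\gamma(x+\eta),1/\eta\}\le h^N(x)\le h_\gamma(x-\eta).
\end{equation}
To see this, consider a fixed $x$ and shifts of $\eta/2$ in place of $\eta$. Both inequalities then hold eventually. Indeed, $h_\gamma$ is strictly decreasing where it is finite and positive, and, if $\gamma<0$ and $x>-1/\gamma$, the convergence of the endpoint makes $h^N(x)$ eventually zero. A finite grid of mesh $\eta/2$ and monotonicity yield Eq.~\eqref{eq:sandwich}.

Consequently, for $|x|\le R$ and every $S$,
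\[
A(x-\eta)\le A^N(x)\le A(x+\eta)+e^{-1/(K\eta)}.
\]
The last term covers the case in which the minimum in Eq.~\eqref{eq:sandwich} equals $1/\eta$ for some $k\in S$. Since $A$ and $A^N$ are monotone with values in $[0,1]$, integration by parts gives
\begin{align*}
|Q_i(S)-Q_i^\gamma(S)|\le{}&\sup_x|\Theta^N(x)-\Theta(x)|\\
&+\sup_x[\Theta(x+\eta)-\Theta(x)]\\
&+e^{-1/(K\eta)}+\Theta(-R)+1-\Theta(R).
\end{align*}
The right-hand side depends on the system only through $(\nu_i,\tau_i)$, which lies in a compact set. Its first term vanishes uniformly as $N\to\infty$, because distribution functions that converge to a continuous one do so uniformly. The other terms vanish uniformly as $\eta\to0$ and $R\to\infty$.

Uniform convergence of $P_{ij}$ and $P_{ii}$ follows. Lastly, $1-P^\gamma_{ii}$ is at least its value for two cities with $\nu_i=K$, $\nu_j=1/K$, and $\tau_j-\tau_i=2K$. This value is positive, so $p_{ij}$ also converges uniformly.

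\subsection*{Proof of Result 1(b)}

Let $f_N$ be the quantile function of the maximum of $N$ log-benefits, divided by $a_N$ and shifted so that $\int_0^1\arctan f_N(v)\,\mathrm dv=0$. For independent uniform variables $U_1$ and $U_2$,
\[
P_{12}=\Pr\big[f_N(U_2^{1/\ell})-f_N(U_1)>\tau\big],
\]
since $U_2^{1/\ell}$ is distributed as the maximum of $\ell$ uniform variables.

\textit{Compactness.} Given $0<v<v'<1$, choose $\tau$ with $\pi_1(\tau)<v(1-v')$. If $f_N(v')-f_N(v)>\tau$, then $P_{12}\ge v(1-v')$ for $\ell=1$, which is false for large $N$. So these increments are bounded, and the centering makes $f_N(v)$ bounded in $N$ for each $v$. By Helly's theorem, every subsequence has a further subsequence that converges almost everywhere to a finite function $f$, with $\int_0^1\arctan f=0$. The law of $f(U_2^{1/\ell})-f(U_1)$ is fixed by $\pi_\ell$.

\textit{Uniqueness.} As in the analysis of paired comparisons \cite{yellott}, we use characteristic functions. Let $f$ and $\tilde f$ be two such limits, and set
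\[
\chi_\ell(\theta)=\ell\int_0^1v^{\ell-1}e^{\mathrm i\theta f(v)}\,\mathrm dv,
\]
with $\tilde\chi_\ell$ defined likewise. Then $\chi_\ell\overline{\chi_1}=\tilde\chi_\ell\overline{\tilde\chi_1}$ for every $\ell$. For small $\theta$, we have $\chi_1(\theta)\ne0$, so $\chi_\ell=\kappa(\theta)\tilde\chi_\ell$ with $\kappa$ independent of $\ell$. All the moments of the bounded function $e^{\mathrm i\theta f}-\kappa e^{\mathrm i\theta\tilde f}$ thus vanish, and the function is zero almost everywhere. Hence $e^{\mathrm i\theta(f-\tilde f)}$ is almost everywhere constant for each small $\theta$. Taking a sequence $\theta\to0$ shows that $f-\tilde f$ is almost everywhere constant, and the centering makes this constant zero.

It follows that the normalized maxima converge in law to $f(U_1)$. This limit is nondegenerate, since otherwise $\pi_1(\tau)=0$ for all $\tau>0$. The first classical fact completes the proof.

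\subsection*{Proof of Result 2}

\textit{A coupling bound.} The variable $u=-n_i\log F(\delta_iZ_i)$ is exponential with mean one. Given $u$, locations are acceptable independently, with probabilities $q_k=1-F(\delta_kZ_i)^{n_k}$. Replacing $q_k$ with $\hat q_k=1-e^{-uw_k/w_i}$ and integrating over $u$ yields Eq.~\eqref{eq:closed}. Suppose that
\begin{equation}\label{eq:eta}
|q_k-\hat q_k|\le\eta(u)\max\{q_k,\hat q_k\}\quad\text{for all }k\ne i.
\end{equation}
Draw one uniform variable per location, and accept $k$ in the two models when this variable is below $q_k$ and $\hat q_k$, respectively. Let $J$ and $\hat J$ be the two destinations, equal to $i$ if none is accepted. Let $\mathcal A$ be the event that some location is accepted in at least one model. Given $u$ and the closest such location, both models accept it with probability at least $1-\eta(u)$, and then $J=\hat J$. Also, $p_{ij}$ and $\hat p_{ij}$ are both at least $\Pr(J=\hat J=j)/\Pr(\mathcal A)$. Since $1-\mathrm{err}_i=\sum_{j\ne i}\min\{p_{ij},\hat p_{ij}\}$, we obtain
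\begin{equation}\label{eq:couple}
\mathrm{err}_i\le\mathbb E[\eta(u)\mid\mathcal A],
\end{equation}
regardless of $L$. We will also use the concavity inequality
\begin{equation}\label{eq:conc}
1-e^{-cs}\ge c(1-e^{-s}),\qquad 0\le c\le1,\ s\ge0.
\end{equation}

\textit{Part (a).} Put $v=1-e^{-u/n_i}$, $\theta=(\delta_i/\delta_k)^\alpha$, and $s=n_k\theta v$. Writing $y_+=\max\{y,0\}$, we have
\[
q_k=1-(1-\theta v)_+^{n_k},\qquad \hat q_k=1-(1-v)^{n_k\theta},
\]
and both are at least $1-e^{-s}$.

If $\theta\le1$, Bernoulli's inequality gives $q_k\le\hat q_k$, and Eq.~\eqref{eq:conc} gives
\[
\frac{q_k}{\hat q_k}\ge\frac{v}{u/n_i}\ge1-\frac{u}{2N}.
\]
If $\theta>1$, Bernoulli's inequality gives $q_k\ge\hat q_k$, and
\[
q_k-\hat q_k\le e^{-s}-\Big(1-\frac{s}{n_k}\Big)_+^{n_k}\le\frac{s^2e^{-s}}{n_k}.
\]
The last step is immediate for $s>n_k$. For $s\le n_k$, it follows from $e^s(1-s/n_k)^{n_k}\ge(1-s^2/n_k^2)^{n_k}\ge1-s^2/n_k$. Since $e^s-1\ge s+s^2/2+s^3/6\ge5s^2/4$, we find $q_k-\hat q_k\le\rho\hat q_k$, with $\rho=4/(5N)$.

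Thus, Eq.~\eqref{eq:eta} holds with $\eta=\rho+u/(2N)$. In both cases $\max\{q_k,\hat q_k\}\le(1+\rho)\hat q_k$. Conditioning again on the closest location accepted in either model, we get
\[
\Pr(\mathcal A\mid u)\le(1+\rho)\Pr(\hat J\ne i\mid u).
\]
Now $\Pr(\hat J\ne i\mid u)=1-e^{-cu}$, with $c=W/w_i-1$, so that $\mathbb E[u\mid\hat J\ne i]=(2+c)/(1+c)\le2$. As $\Pr(\mathcal A)\ge\Pr(\hat J\ne i)$, it follows that $\mathbb E[u\mid\mathcal A]\le2(1+\rho)$. Equation~\eqref{eq:couple} gives $\mathrm{err}_i\le\rho+(1+\rho)/N$, which is at most $2/N$ for $N\ge4$.

\textit{Part (b).} Let $x_0=\log n_i$ and $G=-\log u$, a standard Gumbel variable, so that $\log(\delta_iZ_i)=V(x_0+G)$. With $V^{-1}(y)=-\log[-\log F(e^y)]$, define
\[
D_k(g)=V^{-1}\!\left(V(x_0+g)+\log\frac{\delta_k}{\delta_i}\right)-x_0-g.
\]
Then $w_k=n_ke^{-D_k(0)}$, $|D_k(0)|\le\lambda$, and
\[
q_k=1-\exp\left[-u\frac{w_k}{w_i}e^{D_k(0)-D_k(G)}\right].
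\]
By Eq.~\eqref{eq:conc}, we may take $\eta=\min\{1,\max_k|D_k(G)-D_k(0)|\}$.

Let $g_*=\log M+1+\lambda-x_0\le0$. For $g\ge g_*$, as long as $|D_k(g)-D_k(0)|<1$, the points $x_0+g$ and $x_0+g+D_k(g)$ both exceed $\log M$ and are within $1+\lambda$ of each other. Since $|(\log V')'|\le\varepsilon$ between them,
\[
|D_k'(g)|=\left|\frac{V'(x_0+g)}{V'(x_0+g+D_k(g))}-1\right|\le C,
\]
with $C=e^{(1+\lambda)\varepsilon}-1$. Following $D_k$ from $g=0$ until its deviation first reaches one, we conclude that $\eta\le C|G|$ whenever $G\ge g_*$. Hence
\[
\mathbb E[\eta]\le C\,\mathbb E|G|+\exp(-e^{-g_*}).
\]
Here $\mathbb E|G|$ equals Euler's constant plus $2\int_1^\infty e^{-t}\,\mathrm dt/t$, which totals less than $1.02$. Equation~\eqref{eq:general} follows from Eq.~\eqref{eq:couple} and $\Pr(\mathcal A)\ge1-w_i/W$.

\textit{Rates.} Let $r$ be the hazard rate of the log-benefit. Its cumulative hazard at $V(x)$ is $\zeta(x)=-\log[1-\exp(-e^{-x})]$, so $V'=\zeta'/r(V)$ and
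\[
\frac{V''}{V'}=\frac{\zeta''}{\zeta'}-\zeta'\,\frac{r'(V)}{r(V)^2}.
\]
The function $\zeta(x)-x$ and its first two derivatives are $O(e^{-x})$. For exponential and Weibull benefits, $r'/r^2=1/\zeta$. For lognormal benefits, $r'/r^2\sim1/(2\zeta)$, by the expansion of the Mills ratio. In all three cases, $|V''/V'|=O(1/x)$.

\subsection*{Proof of Result 3}

The supports of the variables $\log Z_k$ share a half-line, on which every interval has positive probability. Therefore $P_{ij}$ is positive and strictly decreasing in $\delta_j/\delta_i$. It is also nondecreasing in $\delta_k/\delta_i$ for $k\in S_{ij}$, and it depends on no other penalty.

\textit{A sign rule.} Let penalties $\delta$ and $\delta'$ give the same survey at $i$, so that $P'_{ij}=c_iP_{ij}$ for all $j\in B_i$ and some $c_i>0$. Put $d_k=\log(\delta'_k/\delta_k)$. We claim that
\begin{equation}\label{eq:sign}
\operatorname{sgn}(d_i-d_j)=\operatorname{sgn}(c_i-1)\quad\text{for all }j\in B_i.
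\end{equation}
We argue by induction on the distance from $i$. Suppose that $c_i>1$ and that $d_k<d_i$ for all $k\in S_{ij}$. If $d_j\ge d_i$, monotonicity would give $P'_{ij}\le P_{ij}$, a contradiction. The case $c_i<1$ is symmetric. If $c_i=1$, then $d_k=d_i$ on $S_{ij}$, and strict monotonicity forces $d_j=d_i$.

\textit{Uniqueness.} If $i$ and $j$ are linked, Eq.~\eqref{eq:sign} applied at both ends gives $\operatorname{sgn}(c_i-1)=-\operatorname{sgn}(c_j-1)$. Signs cannot alternate around an odd cycle unless they are zero. By connectivity, $c_i=1$ for all surveyed origins. Equation~\eqref{eq:sign} then makes $d$ constant over all surveyed origins and destinations. Three complete surveys form a triangle and cover every location.

\textit{Reconstruction.} Consider a complete survey at $i$ and a trial value $c\in(0,1)$ for $1-P_{ii}$. Solve $P_{ij}=cp_{ij}$ for $\delta_j/\delta_i$, in order of distance. Each equation has exactly one root, since $P_{ij}$ decreases continuously to zero from
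\[
Q_i(S_{ij})=1-c\sum_{k\in S_{ij}}p_{ik}>cp_{ij}.
\]
Each root is continuous in $c$ and, by Eq.~\eqref{eq:sign}, strictly decreasing. Label the three origins $1$, $2$, and $3$. Eliminating $c$ from each survey gives continuous, strictly increasing functions $\psi_i$, defined on intervals, such that
\begin{align*}
\log(\delta_3/\delta_1)&=\psi_1(\log(\delta_2/\delta_1)),\\
\log(\delta_1/\delta_2)&=\psi_2(\log(\delta_3/\delta_2)),\\
\log(\delta_2/\delta_3)&=\psi_3(\log(\delta_1/\delta_3)).
\end{align*}
The true value of $x=\log(\delta_2/\delta_1)$ thus solves
\[
x+\psi_2(-\psi_3(-\psi_1(x)))=0.
\]
The left-hand side is strictly increasing on the interval where it is defined. Its root fixes $c$ for origin $1$, and hence all the ratios $\delta_j/\delta_1$.

\textit{Two origins.} Take $F(z)=\exp(-z^{-\alpha})$, for which Eq.~\eqref{eq:closed} is exact with $w_k=n_k\delta_k^{-\alpha}$. Place the locations $1,\dots,L$ in order on a line, and for $k<L$ put
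\[
o_k=\frac{w_1+\dots+w_k}{w_{k+1}+\dots+w_L}.
\]
The share of travelers from $1$ who go beyond $k$ is $o_1/o_k$. The share of travelers from $L$ who end in $\{1,\dots,k\}$ is $o_k/o_{L-1}$. Multiplying all the $o_k$ by a positive constant other than one preserves both surveys, but changes $w_1/W$, and so the ratios of penalties.

\subsection*{Proof of Result 4}

For every $\gamma$, we have $P^\gamma_{i1}=\nu_1/(\nu_i+\nu_1)$. The two ratios therefore determine $P^\gamma_{i2}$ and $P^\gamma_{i3}$, and in turn $Q_i^\gamma(\{1,2\})$ and $Q_i^\gamma(\{1,2,3\})$. Write $\tau=\tau_2-\tau_i\ne0$, and suppose that a different pair $(\tilde\gamma,\tilde\tau)$ gives the same ratios. Let $\phi(u)=\phi_\gamma(u,\tau)$, $\tilde\phi(u)=\phi_{\tilde\gamma}(u,\tilde\tau)$, and
\[
H(u)=e^{-(\nu_i+\nu_1)u}\left[e^{-\nu_2\phi(u)}-e^{-\nu_2\tilde\phi(u)}\right].
\]
By Eq.~\eqref{eq:univ},
\begin{equation}\label{eq:two}
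\int_0^\infty H(u)\,\mathrm du=\int_0^\infty e^{-\nu_3u}H(u)\,\mathrm du=0.
\end{equation}

We claim that $\phi$ and $\tilde\phi$ take a common finite, positive value at no more than one point. For $0<v<\infty$, the equality $\phi(u)=v$ is equivalent to $\int_v^us^{-\gamma-1}\mathrm ds=\tau$. At a common point, therefore,
\[
\frac{\tilde\tau}{\tau}=\frac{\int_v^us^{\gamma-\tilde\gamma}\,s^{-\gamma-1}\,\mathrm ds}{\int_v^us^{-\gamma-1}\,\mathrm ds}.
\]
If $\gamma=\tilde\gamma$, this gives $\tilde\tau=\tau$, so there is no such point. Otherwise, the right-hand side is a weighted mean of a strictly monotone function over the interval between $v$ and $u$. Both ends of this interval increase with $u$, so the mean is strictly monotone in $u$. This proves the claim. In particular, $H$ is not identically zero, because $\phi$ is finite and positive on an interval.

The functions $\phi$ and $\tilde\phi$ are nondecreasing and continuous as maps into $[0,\infty]$. If their order is strictly reversed between two points, one of them is finite and positive in between, and they meet there. So $H$ changes sign at most once. We conclude with the usual sign-change argument \cite{karlin}. If $H$ does not change sign, the first integral in Eq.~\eqref{eq:two} cannot vanish. If it changes sign at $u_0$, then $(e^{-\nu_3u}-e^{-\nu_3u_0})H(u)$ has one sign and is not identically zero, yet Eq.~\eqref{eq:two} makes its integral vanish. Both cases are contradictions.

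\begin{thebibliography}{99}
\bibitem{ravenstein} E. G. Ravenstein, The laws of migration, J. Stat. Soc. London \textbf{48}, 167 (1885).
\bibitem{zipf} G. K. Zipf, The $P_1P_2/D$ hypothesis: on the intercity movement of persons, Am. Sociol. Rev. \textbf{11}, 677 (1946).
\bibitem{stouffer} S. A. Stouffer, Intervening opportunities: a theory relating mobility and distance, Am. Sociol. Rev. \textbf{5}, 845 (1940).
\bibitem{simini} F. Simini, M. C. Gonz\'alez, A. Maritan, and A.-L. Barab\'asi, A universal model for mobility and migration patterns, Nature \textbf{484}, 96 (2012).
\bibitem{boldini} A. Boldini, P. De Lellis, S. Imperatore, R. Das, L. Ceferino, M. Heitor, and M. Porfiri, Predicting the role of inequalities on human mobility patterns, arXiv:2412.13331 (2024), the version discussed here; published in PNAS Nexus \textbf{5}, pgaf407 (2026).
\bibitem{continuum} F. Simini, A. Maritan, and Z. N\'eda, Human mobility in a continuum approach, PLoS ONE \textbf{8}, e60069 (2013).
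\bibitem{yang} Y. Yang, C. Herrera, N. Eagle, and M. C. Gonz\'alez, Limits of predictability in commuting flows in the absence of data for calibration, Sci. Rep. \textbf{4}, 5662 (2014).
\bibitem{liu} E.-J. Liu and X.-Y. Yan, A universal opportunity model for human mobility, Sci. Rep. \textbf{10}, 4657 (2020).
\bibitem{alis} C. Alis, E. F. Legara, and C. Monterola, Generalized radiation model for human migration, Sci. Rep. \textbf{11}, 22707 (2021).
\bibitem{nevzorov} V. B. Nevzorov, Record and interrecord times for sequences of nonidentically distributed random variables, J. Sov. Math. \textbf{36}, 510 (1987).
\bibitem{mattsson} L.-G. Mattsson, J. W. Weibull, and P. O. Lindberg, Extreme values, invariance and choice probabilities, Transp. Res. B \textbf{59}, 81 (2014).
\bibitem{yellott} J. I. Yellott, The relationship between Luce's choice axiom, Thurstone's theory of comparative judgment, and the double exponential distribution, J. Math. Psychol. \textbf{15}, 109 (1977).
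\bibitem{leonardi} G. Leonardi, The structures of random utility models in the light of the asymptotic theory of extremes, IIASA Working Paper WP-82-091 (1982).
\bibitem{krug} J. Krug, Records in a changing world, J. Stat. Mech., P07001 (2007).
\bibitem{zhang} C. Zhang, B. Miao, and T. Mao, Asymptotic probabilities of attaining the maximum in heterogeneous Gaussian samples, arXiv:2605.21155 (2026).
\bibitem{erol} M. Erol, S. Evren, O. Ozel, A. Morgan, J. J. Ryu, and L. Zheng, When softmax fails at the top: extreme value corrections for InfoNCE, arXiv:2606.00262 (2026).
\bibitem{hotz} V. J. Hotz and R. A. Miller, Conditional choice probabilities and the estimation of dynamic models, Rev. Econ. Stud. \textbf{60}, 497 (1993).
\bibitem{berry} S. T. Berry, Estimating discrete-choice models of product differentiation, RAND J. Econ. \textbf{25}, 242 (1994).
\bibitem{dehaan} L. de Haan and A. Ferreira, \textit{Extreme Value Theory: An Introduction} (Springer, New York, 2006).
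\bibitem{karlin} S. Karlin, \textit{Total Positivity} (Stanford University Press, Stanford, 1968).
\end{thebibliography}

\end{document}
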